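# A bound for the projective dimension of five quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a polynomial ring over a field of characteristic different from two, and let $I\subset R$ be generated by five quadrics. We prove that $R/I$ has projective dimension at most 16. The main step bounds the number of variables in a minimal system of quadrics whose differentials are dependent along a variety. This count replaces a classification of prime ideals of height four.

## 1. Introduction

In what follows, $R$ is a polynomial ring in an unspecified number of variables over a field $k$, and ideals are homogeneous. Stillman [PS, Problem 3.14] asked whether the projective dimension $\operatorname{pd}(R/I)$ can be bounded in terms of the number and degrees of the generators of $I$. Ananyan and Hochster [AH1] proved that it can. The optimal bounds are known in very few cases, even in degree two.

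**Question 1.** *How large can $\operatorname{pd}(R/I)$ be when $I$ is generated by $N$ quadrics?*

For $N=4$ the answer is 6, by a theorem of Huneke, Mantero, McCullough and Seceleanu [HMMS2]. The first open case is $N=5$. Here McCullough [M] gave an example of projective dimension 9, which is the value predicted by [AH2, Conjecture 11.4]. The general bound $2^{N+1}(N-2)+4$ of [AH2, Theorem 1.11] gives 196.

More is known when the height is small. For five quadrics one has the bound 8 in height two [HMMS1], and Greif, Mantero and McCullough [GMM] recently obtained 16 in height three. What remains is height four, where $I$ is an almost complete intersection. El Khoury [EK] treated some cases of low multiplicity. As is pointed out in [GMM], these methods seem difficult to extend without stronger classification theorems for prime ideals.

We treat height four in all multiplicities, in characteristic different from two. It follows that $\operatorname{pd}(R/I)\le 16$ for every ideal generated by five quadrics. This falls short of the exact answer to Question 1 for $N=5$, which is left between 9 and 16.

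As in Engheta's work on three cubics [En], we show either that the unmixed part of $I$ is well behaved or that the generators lie in a small subring. The new ingredient is Proposition 10, which counts the variables of quadrics in a prime ideal of arbitrary multiplicity. Section 3 shows that in height four this count is within one of being optimal.

### 1.1. Preliminaries

**Notation.** From now on $\operatorname{char}k\neq2$. Field extension preserves projective dimension, so we take $k$ algebraically closed. Put $V=R_1$. We write $J^{\rm unm}$ for the intersection of the primary components of $J$ of minimal height. A prime is *nondegenerate* if it contains no nonzero linear form, and *linear* if it is generated by linear forms.

For a space $U$ of quadrics, let $\operatorname{var}(U)$ be the smallest subspace $V_0\subset V$ with $U\subset k[V_0]$. It is spanned by the partial derivatives of the members of $U$. Put $v(U)=\dim\operatorname{var}(U)$. The associated primes of $(U)$ are extended from $k[\operatorname{var}(U)]$, and Hilbert's syzygy theorem gives $\operatorname{pd}(R/(U))\le v(U)$.

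We use the following three results.

**Theorem 1** ([HMMS2]). *If $J$ is generated by at most four quadrics, then $\operatorname{pd}(R/J)\le6$.*

**Theorem 2** (Engheta [En, Section 1.1]). *If $J$ has $N$ generators and height $N-1$, and $R/J^{\rm unm}$ is Cohen–Macaulay, then $\operatorname{pd}(R/J)\le N$.*

Indeed, Engheta shows that $\operatorname{pd}(R/J)\le\operatorname{pd}(R/J')+1$ for a link $J'$ of $J^{\rm unm}$, and linkage preserves the Cohen–Macaulay property [PSz].

**Theorem 3** (Atkinson–Lloyd, Beasley; see [dSP]). *Let $p\ge2$. A linear space of $(p+1)\times p$ matrices, all of rank less than $p$, either has dimension at most $p(p-1)$ or annihilates a fixed nonzero vector of $k^p$.*

**Lemma 4.**

(a) *Let $P_0\subset k[V_0]$ be a prime with exactly $\tau$ independent linear forms. A quadric in $P_0R$ can be written with $V_0$ and at most $\tau$ further linear forms.*

(b) *Let $L,L'\subset V$ and $i=\dim (L\cap L')$. A space $U$ of quadrics in $(L)\cap(L')$ can be written with $L+L'$ and at most $i\dim U$ further linear forms. If $\dim L=\dim L'=i+1$, then $U\cap(L\cap L')R$ has codimension at most one in $U$.*

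*Proof.* The quadrics in $P_0R$ are $(P_0)_2+(P_0)_1V$. For (b), use $(L)\cap(L')=(L\cap L')+(L)(L')$. ∎

The next argument also appears in [GMM].

**Lemma 5.** *Let $W$ be a five-dimensional space of quadrics and $H\subset W$ a hyperplane. Then $\operatorname{pd}(R/(W))\le v(H)+\operatorname{pd}(R/(H))$.*

*Proof.* Take $q\in W\setminus H$. The claim is clear if $q$ is a nonzerodivisor on $R/(H)$. Otherwise $q$ lies in an associated prime of $(H)$. That prime is extended from $k[\operatorname{var}(H)]$ and has height at most $\operatorname{pd}(R/(H))$. Lemma 4(a) gives $v(W)\le v(H)+\operatorname{pd}(R/(H))$. ∎

We call a five-dimensional space $W$ of quadrics **small** if $v(W)\le16$, or if $v(H)\le10$ for some hyperplane $H\subset W$. By Theorem 1 and Lemma 5, a small space satisfies $\operatorname{pd}(R/(W))\le16$.

**Lemma 6.** *Let $I=(xa_1,\dots,xa_j,q_{j+1},\dots,q_5)$ with $1\le j\le 5$, linear forms $x,a_i$ and quadrics $q_i$. If $x,q_{j+1},\dots,q_5$ is a regular sequence, then $\operatorname{pd}(R/I)\le j+6$.*

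*Proof.* We have $I:x=(a_1,\dots,a_j,q_{j+1},\dots,q_5)$, so $\operatorname{pd}(R/(I:x))\le j+6$ by Theorem 1. The ideal $I+(x)$ is a complete intersection of height $6-j$. Now use the exact sequence
$$0\to R/(I:x)\to R/I\to R/(I+(x))\to0.\qquad ∎$$

**Lemma 7.** *Let $L\subset V$ have dimension $p\ge2$, and let $U\subset(L)$ be a space of quadrics of dimension $p+1$. Suppose that $(U)$ and $(L)$ differ locally at $(L)$. Then $v(U)\le p^2$, or a $p$-dimensional subspace of $U$ lies in a linear prime of height $p-1$.*

*Proof.* Write a basis of $U$ as $M\cdot(x_1,\dots,x_p)^T$, where the $x_i$ are a basis of $L$. By Nakayama's lemma, $M$ has rank less than $p$ modulo $(L)$. If its entries span at most $p(p-1)$ dimensions modulo $L$, then $v(U)\le p^2$. Otherwise Theorem 3 lets us choose the $x_i$ so that the last column of $M$ has entries in $L$. Then $U\subset(x_1,\dots,x_{p-1},x_p^2)$. ∎

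**Lemma 8.** *Let $P\subset R$ be a prime, $V_0\subset V$, and $P_0=P\cap k[V_0]$. Suppose that $P_0$ has height $h$ and exactly $\tau$ independent linear forms, and that $P$ has height $h+1$. If two quadrics $q,q'\in P$ are linearly independent modulo $P_0R$, then they can be written with $V_0$ and at most*
$$2\tau+\max\{3,\;h-\tau+1\}$$
*further linear forms.*

*Proof.* Put $T=k[V_0]/P_0$, let $K$ be its fraction field, and write $R/P_0R=T[z_1,\dots,z_m]$. Lifting two quadrics from this ring to $R$ costs at most $2\tau$ linear forms. So it suffices to show that, after a linear change of the $z_i$ over $k$, the images of $q,q'$ involve at most $\max\{3,h-\tau+1\}$ of the $z_i$.

The prime $P$ generates a prime $(G)$ of height one in $K[z]$, and $G$ divides $q$ and $q'$. The parts of $q,q'$ of degree two in $z$ have coefficients in $k$. If $G$ had degree two, comparing these parts would make $q,q'$ proportional over $k$. Hence $G$ has degree one.

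Suppose that one of $q,q'$ has degree two in $z$. After a change of basis both do. Write $q=Gu$ and $q'=Gu'$. The linear parts of $G,u,u'$ divide nonzero quadrics of $k[z]$. As $k$ is algebraically closed, they are $K$-multiples of linear forms over $k$. So three of the $z_i$ suffice.

Otherwise $q'=\gamma q$ with $\gamma\in K\setminus k$. Write $q=a_1z_1+\dots+a_sz_s+b$ with independent $a_i\in T_1$ and $b\in T_2$. Then $a_i'=\gamma a_i$ lies in $T_1$, and $q'$ involves only $z_1,\dots,z_s$ as well. Consider the $2\times s$ matrix with rows $(a_i)$ and $(a_i')$. Every nonzero $k$-combination of its rows has independent entries, so it is 1-generic. Its $2\times2$ minors therefore generate an ideal of height $s-1$ in the polynomial ring on $T_1$ [Ei]. They vanish in $T$, whence $s-1\le h-\tau$. ∎

## 2. The projective dimension of five quadrics

**Theorem 9.** *Let $I$ be generated by five quadrics in a polynomial ring $R$ over a field of characteristic different from two. Then $\operatorname{pd}(R/I)\le16$.*

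By Theorem 1 we may assume that $I=(W)$ with $\dim W=5$. The bounds by height are as follows.

| height of $I$ | bound on $\operatorname{pd}(R/I)$ | source |
|---|---|---|
| 1, 5 | 5 | Koszul complex |
| 2 | 8 | [HMMS1] |
| 3 | 16 | [GMM]; see Section 2.2 |
| 4 | 16 | Section 2.3 |

In height one, $I$ is a linear form times a linear prime. In height five it is a complete intersection. The entry for height two is the case $N=5$ of the bound $2N-2$ for $N$ quadrics of height two, proved in [HMMS1].

### 2.1. Nondegenerate primes

Let $P\ne0$ be a nondegenerate prime of height $c$, and let $Y\subset V^*$ be its affine cone. Then $Y$ spans $V^*$, and in particular $\dim V\ge c+2$. We identify a quadric $q$ with its symmetric bilinear form. For $U\subset P_2$ and $y\in Y$, let $Uy$ be the image of the map
$$U\to V,\qquad q\mapsto q(y,\cdot).$$
At a smooth point, $Uy$ lies in the conormal space of $Y$, which has dimension $c$.

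Call $U$ *dependent* if this map has a nonzero kernel for all $y\in Y$, or equivalently for general $y$. A minimal dependent space is a **circuit** of $P$. Every subspace of $P_2$ of dimension $c+1$ is dependent, so circuits have dimension at most $c+1$.

By minimality, the kernel for a circuit $U$ is a line $k\kappa_y$ for $y$ in a dense open set $Y^\circ$. For the same reason, the $\kappa_y$ span $U$ as $y$ ranges over any dense subset of $Y^\circ$.

**Proposition 10.** *Let $U$ be a circuit of $P$ of dimension $w$. Then $v(U)\le(c+1)(w-1)$. Moreover, $v(U)\le10$ if $c=3$, and $v(U)\le16$ if $c=4$.*

*Proof.* Choose general points $y_1,\dots,y_{c+1}\in Y$ and put $\kappa_i=\kappa_{y_i}$. Since $w\le c+1$, the $\kappa_i$ span $U$. We first show that
$$\operatorname{var}(U)=Uy_1+\dots+Uy_{c+1},\tag{1}$$
which gives the first bound. The method is restriction to a general linear section, as in the extendability theorems of Zak and L'vovsky.

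A general subspace of dimension $c+1$ in $V^*$ is spanned by its intersection with $Y$. So the span $E_{c+1}$ of the $y_i$ is a general subspace. Extend it to a general flag $E_{c+1}\subset E_{c+2}\subset\dots\subset V^*$ with $\dim E_j=j$. Then $Y\cap E_j$ has dimension $j-c$, and by Bertini's theorem it is irreducible for $j\ge c+2$.

Let $u\in V^*$ annihilate the right side of (1). The linear forms $q(u,\cdot)$, $q\in U$, then vanish on $E_{c+1}$. Suppose they vanish on $E_{j-1}$. On $E_j$ they have the form $\mu(q)\ell$, where $\mu\in U^*$ and $\ell$ is an equation of $E_{j-1}$. For $y\in Y^\circ\cap E_j$ we get
$$0=\kappa_y(u,y)=\mu(\kappa_y)\,\ell(y).$$
The set $Y^\circ\cap E_j$ is irreducible and not contained in $E_{j-1}$, so $\mu(\kappa_y)=0$ on all of it. In particular $\mu$ kills every $\kappa_i$, and so $\mu=0$. By induction $q(u,\cdot)=0$ for all $q\in U$. This proves (1).

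For the remaining assertions we may assume $c\in\{3,4\}$ and $w=c+1$. The $\kappa_i$ are now a basis of $U$. By (1), $\operatorname{var}(U)$ is spanned by the $c(c+1)$ forms
$$z_{ij}=\kappa_j(y_i,\cdot),\qquad i\ne j.$$
Let $\mathcal R$ be the space of linear relations among them. We must show that $\dim\mathcal R\ge2$ if $c=3$, and $\dim\mathcal R\ge4$ if $c=4$.

Regard the $z_{ij}$ as the off-diagonal entries of a square matrix. Row $i$ is a basis of the conormal space $N_i$ at $y_i$. Column $j$ lies in $\operatorname{var}(\kappa_j)$. We call the union of row $j$ and column $j$ the $j$-th *cross*.

Since the points are general, the dimension spanned by any subfamily of the $z_{ij}$ is unchanged when the indices are permuted. These dimensions determine which entries occur in relations among a given subfamily. We refer to this as *symmetry*.

Let $T_j=N_j^\perp$ be the tangent space at $y_j$. The quadric $\kappa_j$ vanishes on $Y$ and is singular at $y_j$, so it vanishes on $T_j$. Thus $\kappa_j(T_j,\cdot)\subset N_j$. Let $s\le c$ be the dimension of $\kappa_j(T_j,\cdot)$; it does not depend on $j$. By transposition, the image of $\operatorname{var}(\kappa_j)$ in $V/N_j=T_j^*$ also has dimension $s$. Hence
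$$\dim\big(N_j+\operatorname{var}(\kappa_j)\big)=c+s.\tag{2}$$

*Case $s<c$.* The $j$-th cross has $2c$ entries, so by (2) they are dependent. Let $r_j$ be a general relation among them. As row $j$ is independent, $r_j$ involves an entry of column $j$. By symmetry it involves every entry of that column. For $j\le c$, the entry $z_{c+1,j}$ therefore occurs in $r_j$, and it occurs in no other of $r_1,\dots,r_c$. Thus $\dim\mathcal R\ge c$.

*Case $s=c$.* Now $N_j\subset\operatorname{var}(\kappa_j)$. So $\kappa_j$ has rank $2c$ by (2), and $\operatorname{var}(\kappa_j)$ contains the $j$-th cross.

Differentiating $\kappa_y(y,\cdot)=0$ along a tangent vector $t$ gives $\dot\kappa(y,\cdot)=-\kappa_y(t,\cdot)$. So the map $Y^\circ\to\mathbb P(U)=\mathbb P^c$, $y\mapsto[\kappa_y]$, has differential of rank $s=c$ at a general point, and it is dominant. Consequently every member of $U$ has rank at most $2c$.

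We now use a computation that goes back to Flanders [F]. In suitable coordinates,
$$\kappa_1=\begin{pmatrix}A&0\\0&0\end{pmatrix},\qquad \kappa_2=\begin{pmatrix}B&C\\C^T&D\end{pmatrix},$$
with $A$ invertible of size $2c$. Since $\kappa_1+\lambda\kappa_2$ has rank at most $2c$, its Schur complement
$$\lambda D-\lambda^2C^T(A+\lambda B)^{-1}C$$
vanishes identically in $\lambda$. Hence $D=0$ and $C^TA^{-1}C=0$. The columns of $C$ thus span an isotropic subspace for $A^{-1}$, so $\operatorname{rank}C\le c$.

It follows that $\operatorname{var}(\kappa_1)+\operatorname{var}(\kappa_2)$ has dimension at most $3c$. The first two crosses have $4c-2$ entries in all, so they carry at least $c-2$ independent relations. In particular $\mathcal R\neq0$. By symmetry, each coordinate functional $e_{ij}$ is nonzero on $\mathcal R$.

If $c=3$, then $e_{34}$ is nonzero and kills a nonzero relation. So $\dim\mathcal R\ge2$.

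Let $c=4$ and suppose $\dim\mathcal R\le3$. The six functionals $e_{ij}$ with $i,j\in\{3,4,5\}$ kill a common two-dimensional subspace, so they are proportional. By symmetry the same holds for every triple of indices. Any two triples are joined by a chain of triples in which neighbours share a pair. Hence all the $e_{ij}$ are proportional. This is impossible, since they span $\mathcal R^*$ and $\dim\mathcal R\ge2$. ∎

A **scroll triple** is a three-dimensional space of quadrics that generates a nondegenerate prime of height two.

**Corollary 11.** *Let $P$ be a nondegenerate prime of height $c$, and let $U\subset P_2$.*

(a) *If $c=2$ and $\dim U\ge3$, then $U$ is a scroll triple generating $P$. It is spanned by the maximal minors of a $2\times3$ matrix of linear forms, and $R/P$ is Cohen–Macaulay.*

(b) *If $c=3$ and $\dim U\in\{4,5\}$, then either $v(U)\le10$, or $\dim U=4$ and $U$ contains a scroll triple.*

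(c) *If $c=4$ and $\dim U=5$, then $U$ is small or contains a scroll triple.*

*Proof.* (a) The prime $P$ properly contains a complete intersection of two quadrics, so its multiplicity is at most 3. It therefore defines a variety of minimal degree, and the assertions follow from [EH].

For (b) and (c), choose a circuit $U'\subset U$, of dimension $w$. Put $V_0=\operatorname{var}(U')$ and $P_0=P\cap k[V_0]$, and let $h\le c$ be the height of $P_0$. The cone $Y$ dominates the cone of $P_0$, so $U'$ is also a circuit of $P_0$. Thus $w\le h+1$, and Proposition 10 gives
$$h+2\le\dim V_0\le(h+1)(w-1).$$
In particular $w\ge3$ and $h\ge2$. As $P_0$ is nondegenerate, every quadric of $P_0R$ lies in $k[V_0]$.

If $h=c$, then $P=P_0R$ and $U\subset k[V_0]$. Proposition 10 gives the required bound.

If $h=2$, then $U'$ is a scroll triple by (a). This suffices unless $c=3$ and $\dim U=5$. In that case apply Lemma 8 to a basis of a complement of $U'$ in $U$. It gives $v(U)\le6+3$.

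Finally let $h=3$ and $c=4$. If $w=4$, then $U'$ is a hyperplane with $v(U')\le10$. If $w=3$, then $\dim V_0\le8$. Either $k[V_0]$ contains a hyperplane of $U$, or Lemma 8 gives $v(U)\le8+4$. In all these cases $U$ is small. ∎

### 2.2. Height three

This case is covered by the main theorem of [GMM]. We include a short proof from the results above. Let $P\supset I$ be a prime of height three, let $L=P_1$, and let $\overline W$ be the image of $W$ in $R/(L)$.

If $L=0$, then $v(W)\le10$ by Corollary 11(b).

If $\dim L=1$, then $\dim\overline W\ge2$. When equality holds, Lemma 6 applies. Otherwise $\overline W$ is a scroll triple and $v(W)\le6+1+5$.

If $\dim L=2$, then $P/(L)$ is principal. So a hyperplane $H\subset W$ lies in $(L)$, and $v(H)\le2+8$.

Let $\dim L=3$, and assume $v(W)\ge17$. Write a basis of $W$ as $M\cdot(x_1,x_2,x_3)^T$, where the $x_i$ span $L$. Modulo $L$, the 15 entries of $M$ satisfy at most one linear relation. For a fixed nonzero value of $(x_1,x_2,x_3)$, the five generators become affine-linear equations in the other variables. Their linear parts are independent, except over at most one point of $\mathbb P^2$, where they have rank four. So the zero set of $I$ has codimension at least five off the zero set of $L$.

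The ideal $J=I:(L)$ contains the maximal minors of $M$. The $5\times3$ matrices of rank at most two form an irreducible nondegenerate variety of codimension three. Hence $\operatorname{ht}(J+(L))\ge6$, and so $\operatorname{ht}J\ge5$. Thus $J$ is a geometric 5-residual intersection of the complete intersection $(L)$. In this situation [H, Theorem 3.1] gives $\operatorname{depth}R/I\ge\dim R-5$, that is, $\operatorname{pd}(R/I)\le5$.

### 2.3. Height four

Let $I=(W)$ have height four, and suppose that $\operatorname{pd}(R/I)>16$. Then $W$ is not small, so
$$v(W)\ge17,\qquad v(H)\ge11\ \text{ for every hyperplane } H\subset W.\tag{3}$$
By Theorem 2, $R/I^{\rm unm}$ is not Cohen–Macaulay. We reach a contradiction in seven steps.

**Step 1.** *No two independent members of $W$ have a common factor.*

Otherwise $I=(xa_1,xa_2,q_3,q_4,q_5)$ with linear forms $x,a_1,a_2$. The sequence $x,q_3,q_4,q_5$ is regular because $I$ has height four. Lemma 6 gives $\operatorname{pd}(R/I)\le8$.

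**Step 2.** *No three-dimensional subspace $U\subset W$ lies in a prime of height two.*

Suppose that $U$ does, and write $W=U+kq+kq'$. Then $(U)$ has height two. If a prime of height two over $U$ is nondegenerate, then $R/(U)$ is Cohen–Macaulay by Corollary 11(a). In that case $q,q'$ is a regular sequence on $R/(U)$, and $\operatorname{pd}(R/I)=4$. If such a prime contains exactly one independent linear form $x$, it is principal modulo $x$, which contradicts Step 1.

So all primes of height two over $U$ are linear. Let $(x,y)$ be one of them, and put $V_0=\operatorname{var}(U)$. Write a basis of $U$ as $M\cdot(x,y)^T$, with entries in $V_0$. We have $\dim V_0\le8$.

*Suppose first that $(U)^{\rm unm}\ne(x,y)$.* Either there is a second linear prime of height two over $U$, or $(U)$ and $(x,y)$ differ locally at $(x,y)$. By Step 1 and Lemma 4(b) or Lemma 7, respectively, we get $\dim V_0\le4$. There are three possibilities for $q,q'$ modulo $(V_0)$.

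- They form a regular sequence. Then $I$ is extended from a subring generated by a regular sequence of length at most six. As $R$ is flat over that subring, $\operatorname{pd}(R/I)\le6$.
- They are linearly dependent. Then some hyperplane of $W$ has at most $4+4$ variables.
- They are independent and have a common linear factor. Then $v(W)\le4+3+8$.

Each of these is a contradiction.

*Hence $(U)^{\rm unm}=(x,y)$.* The ideal $J=(U):(x,y)$ is then of height at least three. It is extended from $k[V_0]$ and contains the $2\times2$ minors of $M$. At every prime not containing $J$, the ideal $I$ agrees with the complete intersection $(x,y,q,q')$. As $I^{\rm unm}$ is not this complete intersection, some prime $P\supset I$ of height four contains $J$.

Put $P_0=P\cap k[V_0]$, and let $\tau$ be its number of independent linear forms. If $P_0$ has height four, then $P=P_0R$ and $v(W)\le8+2\cdot4$ by Lemma 4(a). So $P_0$ has height three.

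We claim that $\dim V_0+\tau\le10$. Otherwise $\dim V_0=8$, and $P_0$ is linear. If $x,y\in P_0$, then $P_0$ cannot contain a minor of $M$, since such a minor has rank four modulo $(x,y)$. If $(x,y)\not\subset P_0$, then Lemma 4(b) gives $\dim V_0\le(5-i)+3i\le7$, where $i\le1$. This proves the claim.

If a nonzero combination of $q,q'$ lies in $P_0R$, then some hyperplane of $W$ has at most $\dim V_0+\tau\le10$ variables. Otherwise Lemma 8 gives
$$v(W)\le(\dim V_0+\tau)+\tau+\max\{3,4-\tau\}\le16.$$
Both conclusions contradict (3).

**Step 3.** *There are no independent linear forms $x,y$ such that the image $\overline W$ of $W$ in $R/(x,y)$ has dimension three, has $v(\overline W)\le6$, and generates a Cohen–Macaulay ideal of height two.*

Suppose there are. Then we can find $V_0\ni x,y$ with $\dim V_0\le8$ and a basis
$$q_i=f_i+a_ix+b_iy\qquad(1\le i\le5)$$
of $W$, where $f_i\in k[V_0]$ and $f_4=f_5=0$. By (3), the ten forms $a_i,b_i$ satisfy at most one linear relation modulo $V_0$.

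Fix a point of $V_0^*$ at which $(x,y)=(\xi,\eta)\ne(0,0)$. Over it, the $q_i$ are affine-linear equations with linear parts $\xi a_i+\eta b_i$ modulo $V_0$. These are independent, except for at most one ratio $\xi:\eta$, where they have rank four. So the zero set of $I$ has codimension at least five off $x=y=0$.

Every prime of height four over $I$ is therefore a minimal prime of the Cohen–Macaulay ideal $I'=I+(x,y)$. Such a prime lies in $(V_0)$.

The forms $a_4,b_4,a_5,b_5$ span at least three dimensions modulo $V_0$. Hence $\delta=a_4b_5-a_5b_4$ is not in $(V_0)$. Since $\delta x,\delta y\in I$, the ideals $I$ and $I'$ agree at all these primes. Thus $I^{\rm unm}=I'$, a contradiction.

**Step 4.** *No hyperplane $H\subset W$ maps onto a scroll triple modulo a linear form $x$.*

Otherwise $H$ has a basis $xb,\ \Delta_i+xa_i$ $(i=1,2,3)$, where the $\Delta_i$ are the minors of a $2\times3$ matrix of linear forms. By (3), its six entries and $x,b,a_1,a_2,a_3$ are independent.

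Off $x=0$, the zero set of $H$ then has codimension four. Also $b$ is a unit locally at the prime $(x,\Delta_1,\Delta_2,\Delta_3)$. So this Cohen–Macaulay prime is $(H)^{\rm unm}$. Theorem 2 gives $\operatorname{pd}(R/(H))\le4$, and Lemma 5 gives $\operatorname{pd}(R/I)\le11+4$.

**Step 5.** *Every prime $P\supset I$ of height four contains at least three independent linear forms.*

Let $L=P_1$, and let $\overline W$ be the image of $W$ in the nondegenerate prime $P/(L)$.

If $L=0$, then Corollary 11(c) contradicts (3) or Step 2.

If $\dim L=1$, then $\dim\overline W\ge4$ by Step 1. Apply Corollary 11(b). Either $v(W)\le10+1+5$, or $\overline W$ has dimension four and contains a scroll triple. The first case contradicts (3). In the second, the preimage of the triple contradicts Step 4.

If $\dim L=2$, then $\dim\overline W\ge3$ by Step 2. Now Corollary 11(a) contradicts Step 3.

**Step 6.** *No hyperplane $H\subset W$ lies in a linear prime $(L)$ of height three.*

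Suppose that $H\subset(L)$. We first show that $(H)^{\rm unm}=(L)$. The ideal $(H)$ has height three. By Lemma 7, Step 2 and (3), it agrees with $(L)$ locally at $(L)$. Let $Q\neq(L)$ be another prime of height three over $H$.

- If $Q_1=0$, then Corollary 11(b) contradicts (3) or Step 2.
- If $\dim Q_1=1$, then $H$ maps onto a scroll triple modulo $Q_1$, by Step 1 and Corollary 11(a). This contradicts Step 4.
- If $\dim Q_1=2$, then $Q/(Q_1)$ is principal. This contradicts Step 2.
- If $\dim Q_1=3$, put $i=\dim (L\cap Q_1)$ and use Lemma 4(b). For $i=2$ it contradicts Step 2. For $i\le1$ it gives $v(H)\le(6-i)+4i\le9$.

So $(H)^{\rm unm}=(L)$, and $\operatorname{pd}(R/(H))\le4$ by Theorem 2.

Take $q\in W\setminus H$. It must be a zerodivisor on $R/(H)$, and $q\notin(L)$ because $I$ has height four. Hence $q$ lies in an associated prime $P$ of $(H)$ of height four. Put $L'=P_1$ and $t=\dim L'$. By Step 5 we have $t\in\{3,4\}$. By Lemma 4(a),
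$$v(W)\le v(H)+t.\tag{4}$$

Write a basis of $H$ as $M\cdot(x,y,z)^T$, where $x,y,z$ span $L$. The prime $P$ contains $(H):(L)$, since otherwise $(H)$ would equal $(L)$ locally at $P$. So $P$ contains the $3\times3$ minors of $M$. We distinguish four cases.

*$L\subset L'$ and $t=4$.* Modulo $(L')$ the matrix $M$ has rank at most two. By Theorem 3, its entries span at most eight dimensions modulo $L'$. So $v(H)\le12$, and (4) contradicts (3).

*$L=L'$.* By (3) and (4), the 12 entries of $M$ span at least 11 dimensions modulo $L$. The $4\times3$ matrices of rank at most two form an irreducible nondegenerate variety of codimension two. So the minors of $M$ generate an ideal of height two modulo $(L)$. But they lie in $P/(L)$, which has height one.

*$L\not\subset L'$ and $t=4$.* Put $i=\dim(L\cap L')\le2$. Lemma 4(b) gives $11\le v(H)\le(7-i)+4i$, so $i=2$. Choose bases with $L=\langle x,y,z\rangle$ and $L'=\langle x,y,u,u'\rangle$. By Step 2, the image of $H$ modulo $(x,y)$ is all of $\langle zu,zu'\rangle$. The image of $q$ has the form $\alpha u+\beta u'$ and is not divisible by $z$. These three quadrics generate an ideal of height two, and they are the maximal minors of
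$$\begin{pmatrix}u&u'&0\\-\beta&\alpha&z\end{pmatrix}.$$
This ideal is Cohen–Macaulay by the Hilbert–Burch theorem, which contradicts Step 3.

*$L\neq L'$ and $t=3$.* As $P/(L')$ is principal and $I$ has height four, $H'=W\cap(L')$ is a hyperplane. It differs from $H$, because $(H)^{\rm unm}=(L)$. Put $i=\dim(L\cap L')\le2$. By Lemma 4(b), the forms in $L+L'$ and the three-dimensional space $H\cap H'$ need at most $(6-i)+3i\le10$ variables. One more quadric from $H$ and one from $H'$ complete a basis of $W$, and each needs at most three further variables. So $v(W)\le16$, contrary to (3).

**Step 7.** *Conclusion.*

Let $P\supset I$ be a prime of height four. If $\dim P_1=3$, then $P/(P_1)$ is principal, and a hyperplane of $W$ lies in $(P_1)$. So $P$ is linear, by Steps 5 and 6.

Suppose that there are two such primes $(L)$ and $(L')$, and put $i=\dim(L\cap L')$. If $i=3$, then Lemma 4(b) contradicts Step 6. If $i\le2$, it gives $v(W)\le(8-i)+5i\le16$, contrary to (3).

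So there is only one such prime $(L)$. By Lemma 7 with $p=4$, together with (3) and Step 6, the ideals $I$ and $(L)$ agree locally at $(L)$. Hence $I^{\rm unm}=(L)$, and $R/I^{\rm unm}$ is Cohen–Macaulay. This contradiction completes the proof of Theorem 9. ∎

## 3. Five quadrics in fifteen variables

The bound 16 in Proposition 10 cannot be lowered below 15. The example is one of the almost complete intersections of Huneke and Ulrich [HU].

**Example.** Let $\Omega$ be a generic skew-symmetric $5\times5$ matrix, and let $x$ be a column of five further variables. Let $U$ be spanned by the entries of $\Omega x$, so that $v(U)=15$. Let $Y$ be the closure of the set
$$\{(\xi,\Omega_0):\ \xi\ne0,\ \Omega_0\xi=0\}.$$
For $\xi\neq0$ the linear map $\Omega_0\mapsto\Omega_0\xi$ has rank four. So $Y$ is irreducible of codimension four. It contains all points $(\xi,0)$. It also contains all points $(0,\Omega_0)$, since every $\Omega_0$ is singular. Hence $Y$ is nondegenerate.

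At a point $(\xi,\Omega_0)\in Y$ with $\xi\neq0$, the members of $U$ with vanishing differential are exactly the multiples of $\xi^T\Omega x$. These quadrics span $U$ as $\xi$ varies. So $U$ is a circuit of a prime of height four.

Thus counting variables cannot by itself lead to the predicted value 9. Reaching it would require information on the resolutions of the ideals that we have set aside as small.
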